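\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem,microtype}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\DeclareMathOperator{\FBL}{FBL}
\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bS}{\boldsymbol\Sigma}
\newcommand{\bP}{\boldsymbol\Pi}
\newcommand{\bG}{\boldsymbol\Gamma}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\title{The Borel complexity of the isomorphism class of $\ell_p$}
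\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B03, 03E15, 46B25, 46B42, 54B20}
\keywords{Isomorphism class, Borel hierarchy, $\mathcal L_p$-space,
free Banach lattice, Wijsman topology}
\begin{document}
\begin{abstract}
We determine the exact Borel complexity of the isomorphism class of $\ell_p$
for $1<p<\infty$, $p\ne2$. It is complete for differences of two
$G_{\delta\sigma}$ sets. In particular, it has finite rank, so the bound
$\bS^0_{\omega+2}$ of Godefroy and Saint-Raymond is not optimal, but it is
neither $G_{\delta\sigma}$ nor $F_{\sigma\delta}$. Isomorphic embeddability
into $\ell_p$ is $\bP^0_3$-complete for $p>2$ and $\bS^0_4$-complete for
$p<2$, and the class of $\mathcal L_p$-spaces is $\bS^0_3$-complete. These
results hold in the Polish spaces of norms and seminorms, and in the Wijsman
space of subspaces of $C(2^{\N})$.
\end{abstract}
\maketitle

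\section{Introduction}

The spaces isomorphic to a given separable Banach space form an analytic set.
When this set is Borel, its rank measures how many alternations of countable
quantifiers an isomorphic characterisation of the space must contain.
Bossard~\cite{Bossard} observed that the isomorphism class of $\ell_2$ is
Borel, and asked whether any other infinite-dimensional space has this
property. It fails for $L_p[0,1]$ when $1<p<\infty$, $p\ne2$
(see~\cite{Bossard}), and Kurka~\cite{Kurka} proved that it fails for $c_0$.
In the positive direction, Godefroy~\cite{Godefroy} showed that the
isomorphism class of $\ell_p$ is Borel for $1<p<\infty$.

Ranks make sense once the codes carry a topology. Godefroy and
Saint-Raymond~\cite{GSR} introduced the admissible topologies on the set
$\SB$ of closed subspaces of $C(\Delta)$, where $\Delta=\{0,1\}^{\N}$. They
showed that the isomorphism class of $\ell_2$ is $F_\sigma$. For $\ell_p$ they
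obtained the bound $\bS^0_{\omega+2}$, leaving the exact rank open. C\'uth,
Dole\v zal, Doucha, and Kurka~\cite{CDDK1,CDDK2} work with Polish spaces
$\mathcal P\supseteq\mathcal P_\infty\supseteq\mathcal B$ of seminorms and
norms. They proved that $\ell_2$ is the only infinite-dimensional space with
an $F_\sigma$ isomorphism class, and that the \emph{isometry} class of
$\ell_p$, $p\ne2$, is $\bP^0_3$-complete. The isometry classes of $C(K)$ for
countable compact $K$ have recently been located exactly as well~\cite{CDKR}.

We solve the corresponding problem for the isomorphism class of $\ell_p$.
Throughout the paper,
\[
 1<p<\infty,\qquad p\ne2.
\]
By the \emph{four codings} we mean $\mathcal P$, $\mathcal P_\infty$,
$\mathcal B$, and $\SB$ with the Wijsman topology. We write $D_2(\bS^0_3)$
for the class of differences of two $\bS^0_3$ sets.

\begin{maintheorem}\label{main:A}
The isomorphism class of $\ell_p$ is $D_2(\bS^0_3)$-complete in each of the
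four codings. In particular, it is $\boldsymbol\Delta^0_4$, and it is neither
$G_{\delta\sigma}$ nor $F_{\sigma\delta}$.
\end{maintheorem}

The upper bound uses lattice operations, which a Banach-space code does not
provide. We attach to a code all of its embeddings of a given distortion into
$L_p$-lattices, recorded as seminorms on the free Banach lattice
$\FBL[\ell_1]$. The enlarged codes form a compact space. On it, the asymptotic
structure of a subspace can be tested by counting separated vectors near order
intervals. A theorem of Saint-Raymond~\cite{SR} then removes the extra
structure without raising the rank. The same tests locate the subspaces of
$\ell_p$, and here the answer depends on the exponent.

\begin{maintheorem}\label{main:B}
In each of the four codings, the class of spaces that embed isomorphically
into $\ell_p$ is $\bP^0_3$-complete if $p>2$, and $\bS^0_4$-complete if $p<2$.
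\end{maintheorem}

The structural input consists of theorems of Johnson--Odell~\cite{JO} and
Johnson~\cite{Johnson}. The additional quantifier for $p<2$ ranges over the
distortion of the embedding. It disappears in Theorem~\ref{main:A} because
there the distortion is controlled by the $\mathcal L_p$ constant.

The $\mathcal L_p$-spaces form a $\bS^0_3$ class by~\cite{CDDK2}. One half of
our lower bound for $\ell_p$ shows that this estimate cannot be improved.

\begin{maintheorem}\label{main:C}
The class of separable $\mathcal L_p$-spaces is $\bS^0_3$-complete in each of
the four codings.
\end{maintheorem}

The reduction starts from an $\ell_p$-sum of badly complemented subspaces of
spaces $\ell_p^k$, and enlarges a summand to the whole of $\ell_p^k$ when the
parameter enters an open set. The main point is to make these enlargements
Wijsman-continuous, which we do by modifying annihilating measures. The upper
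bounds in all three theorems also hold in every admissible topology on $\SB$.

Sections~\ref{sec:dst} and~\ref{sec:banach} fix notation and state the results
that we quote. Section~\ref{sec:codes} introduces the lattice codes and the
transfer principle. Section~\ref{sec:upper} proves the upper bounds.
Section~\ref{sec:real} constructs continuous families of codes, and
Section~\ref{sec:lower} deduces the lower bounds and lists some questions.

\section{Descriptive preliminaries}\label{sec:dst}

We follow~\cite{Kechris}, and $\N=\{1,2,\ldots\}$. Thus
$\bS^0_3=G_{\delta\sigma}$ and $\bP^0_3=F_{\sigma\delta}$, and a set is
$D_2(\bS^0_3)$ precisely when it is the intersection of a $\bS^0_3$ set and a
$\bP^0_3$ set. A subset of a Polish space is \emph{$\bG$-hard} if every $\bG$
subset of a zero-dimensional Polish space is a continuous preimage of it. It is
\emph{$\bG$-complete} if it also belongs to $\bG$. The following normal form
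restates the completeness of the set of binary matrices with finitely many
ones in each row~\cite[Section~23.A]{Kechris}.

\begin{lemma}\label{lem:rows}
Let $B$ be a $\bP^0_3$ subset of a zero-dimensional Polish space $Z$. There are
clopen sets $O_{j,n}\subseteq Z$ such that $z\in B$ if and only if
$\{n:z\in O_{j,n}\}$ is finite for every $j$.
\end{lemma}

The next theorem is due to Saint-Raymond~\cite{SR}; see also
\cite[Exercise~24.20]{Kechris}.

\begin{theorem}\label{thm:SR}
Let $\pi:R\to C$ be a continuous surjection between compact metrisable spaces,
and let $\bG$ be $\bS^0_\xi$ or $\bP^0_\xi$, where $1\le\xi<\omega_1$. If
$A\subseteq C$ and $\pi^{-1}(A)$ belongs to $\bG$, then so does $A$.
\end{theorem}

Scalars are real. Let $V$ be the set of finitely supported rational sequences,
with unit vectors $e_n$. The space $\mathcal P$ consists of the seminorms on
$V$, with the topology of pointwise convergence. Each $\mu\in\mathcal P$
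extends to $c_{00}$, and $X_\mu$ is the completion of $c_{00}/\ker\mu$. We have
$\mu\in\mathcal P_\infty$ if $X_\mu$ is infinite-dimensional, and
$\mu\in\mathcal B$ if $\mu$ is a norm on $c_{00}$. Both sets are $G_\delta$ in
$\mathcal P$~\cite{CDDK1}.

The Wijsman topology on the closed subspaces of a separable Banach space $E$
is generated by the functions $F\mapsto\dist(h,F)$, $h\in E$. On $\SB$ it is
admissible in the sense of~\cite{GSR}. We need only one property of admissible
topologies: each of them admits a continuous map $\SB\to\mathcal P$ which
preserves the coded space up to isometry~\cite[Theorem~3.3]{CDDK1}.

Upper bounds can therefore be computed in the compact space
\[
 \mathcal P_1=\{\mu\in\mathcal P:\mu(e_n)\le1\text{ for all }n\}.
\]

\begin{lemma}\label{lem:normalise}
Each of the four codings, and $\SB$ with any admissible topology, admits a
continuous map into $\mathcal P_1$ preserving the coded space up to isometry.
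\end{lemma}

\begin{proof}
It suffices to treat $\mathcal P$. Send $\mu$ to the seminorm
\[
 \sum_na_ne_n\longmapsto
 \mu\Bigl(\sum_n\frac{a_ne_n}{\max\{1,\mu(e_n)\}}\Bigr).
\]
This only rescales the generators. The map is continuous because the estimate
$|\mu(x)-\mu(y)|\le\sum_{i\le n}|x_i-y_i|\mu(e_i)$ makes evaluation jointly
continuous on $\mathcal P\times\R^n$.
\end{proof}

\section{Banach-space preliminaries}\label{sec:banach}

A space $X$ \emph{$K$-embeds} into $Y$ if there is a linear map $J:X\to Y$
with $\|x\|\le\|Jx\|\le K\|x\|$. If $J$ is onto, the spaces are
\emph{$K$-isomorphic}. We call $X$ an $\mathcal L_{p,\lambda}$-space if each
of its finite-dimensional subspaces lies in a subspace which is
$\lambda$-isomorphic to some $\ell_p^n$. It is an
$\mathcal L_{p,\lambda+}$-space if this holds with every constant larger than
$\lambda$, and an $\mathcal L_p$-space if it holds with some constant.
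By~\cite[Theorem~B]{CDDK2}, the codes of infinite-dimensional
$\mathcal L_{p,\lambda+}$-spaces form a $G_\delta$ set.

Write $L_p=L_p[0,1]$. Parts~(a) and~(b) below are due to Johnson and
Odell~\cite{JO}. Part~(c) is due to Johnson~\cite{Johnson}; see also the
introduction of~\cite{HOS}.

\begin{theorem}\label{thm:JO}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $p>2$, a closed subspace of $L_p$ containing no isomorphic copy of
$\ell_2$ embeds into $\ell_p$.
\item A separable infinite-dimensional $\mathcal L_p$-space containing no
isomorphic copy of $\ell_2$ is isomorphic to $\ell_p$.
\item Let $p<2$ and let $Y$ be a closed subspace of $L_p$. Suppose that, for
some $K$, every normalised weakly null sequence in $Y$ has a subsequence
$K$-equivalent to the unit vector basis of $\ell_p$. Then $Y$ embeds into
$\ell_p$.
\end{enumerate}
\end{theorem}

We use the following classical facts freely; see~\cite{AK,LT}. The space
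$\ell_2\oplus_p\ell_p$ embeds isometrically into $L_p$, whereas $\ell_2$ does
not embed into $\ell_p$. Every finite-dimensional subspace of $L_p$ $2$-embeds
into some $\ell_p^k$. Since $L_p$ has an unconditional basis, there is a
constant $\kappa=\kappa(p)$ such that every normalised weakly null sequence in
$L_p$ has a $\kappa$-unconditional subsequence. By Pe\l czy\'nski's
theorem~\cite{Pel},
\begin{equation}\label{eq:Pel}
 \Bigl(\bigoplus_j\ell_2^{n_j}\Bigr)_{\ell_p}\oplus\ell_p\simeq\ell_p
 \qquad\text{whenever }0\le n_j<\infty\text{ for all }j.
\end{equation}
Finally, suppose that $Y$ $K$-embeds into $\ell_p$, and that $(z_i)$ is weakly
null in $Y$ with $a\le\|z_i\|\le b$. After passing to a subsequence, the image
of $z_i$ is within $2^{-i}$ of the $i$th term of a disjointly supported
sequence. For that subsequence, all $n$, and all signs,
\begin{equation}\label{eq:hump}
 K^{-1}(an^{1/p}-2)\le\Bigl\|\sum_{i\le n}\pm z_i\Bigr\|\le Kbn^{1/p}+2.
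\end{equation}

The next two lemmas are routine consequences of known theorems.

\begin{lemma}\label{lem:uniform}
For every $k\in\N$ there is $K_k$ such that every $\mathcal L_{p,k+}$-space
isomorphic to $\ell_p$ $K_k$-embeds into $\ell_p$.
\end{lemma}

\begin{proof}
Otherwise choose such spaces $X_n$ so that $X_n$ does not $n$-embed into
$\ell_p$. Put $X=(\bigoplus_nX_n)_{\ell_p}$. Every finite set of finitely
supported vectors lies in a subspace $(k+1)$-isomorphic to some $\ell_p^d$.
By a small perturbation, $X$ is an $\mathcal L_p$-space.

Suppose that $H\subseteq X$ is isomorphic to $\ell_2$. The projection $Q_n$
onto the first $n$ summands has range isomorphic to $\ell_p$, so it is not
bounded below on $H$. Choose unit vectors $h_n\in H$ with $\|Q_nh_n\|\to0$. A
subsequence is a small perturbation of a block sequence, and therefore spans
a copy of $\ell_p$ in $H$. This is impossible.

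By Theorem~\ref{thm:JO}(b), $X\simeq\ell_p$. Hence the $X_n$ embed uniformly
into $\ell_p$, a contradiction.
\end{proof}

For a finite-dimensional space $G$, let $\gamma(G)$ be the infimum of
$\|A\|\|B\|$ over all operators $A:G\to\ell_p$ and $B:\ell_p\to G$ with
$BA=\mathrm{id}_G$.

\begin{lemma}\label{lem:bad}
The numbers $\gamma(G)$, where $G$ ranges over the subspaces of the spaces
$\ell_p^k$, $k\in\N$, are unbounded.
\end{lemma}

\begin{proof}
There is a closed subspace $Y$ of $\ell_p$ without the approximation property,
by Davie~\cite{Davie} for $p>2$ and Szankowski~\cite{Sz} for $p<2$. Let $(Y_n)$
be an increasing sequence of finite-dimensional subspaces with dense union in
$Y$. If the lemma fails, then $\sup_n\gamma(Y_n)<\infty$. Choose uniformly
bounded operators $A_n:Y_n\to\ell_p$ and $B_n:\ell_p\to Y_n$ with
$B_nA_n=\mathrm{id}$.

For a free ultrafilter $\mathcal U$, the formula $Ay=(A_ny)_{\mathcal U}$ on
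$\bigcup_nY_n$ extends to an operator $A:Y\to(\ell_p)_{\mathcal U}$. By
reflexivity, we may define $B:(\ell_p)_{\mathcal U}\to Y$ by sending
$(x_n)_{\mathcal U}$ to the weak limit of $B_nx_n$ along $\mathcal U$. Then
$BA=\mathrm{id}_Y$. The ultrapower is an $L_p$-space, so it has the
approximation property. Hence so does $Y$, a contradiction.
\end{proof}

We also use a standard disjointisation; compare~\cite[Lemma~4.35]{AB}.

\begin{lemma}\label{lem:disjoint}
Let $(y_n)$ lie in the unit ball of a Banach lattice, and put
$w_n=4^n\sum_{i<n}|y_i|$. There are pairwise disjoint vectors $d_n$ with
\[
 0\le d_n\le|y_n|,\qquad\|(|y_n|-w_n)^+-d_n\|\le2^{-n}.
\]
\end{lemma}

\begin{proof}
Put $w=\sum_n2^{-n}|y_n|$ and $d_n=(|y_n|-w_n-2^{-n}w)^+$. Only disjointness
needs checking. If $i<n$, then $2^{-i}w\ge4^{-n}|y_n|$. Thus
$d_i\le4^{-n}(4^n|y_i|-|y_n|)^+$, while $d_n\le(|y_n|-4^n|y_i|)^+$.
\end{proof}

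\section{Lattice codes and a transfer principle}\label{sec:codes}

The free Banach lattice $\FBL[\ell_1]$ contains $\ell_1$ isometrically, and the
vector sublattice generated by the unit vectors $e_n$ is dense in it. Every
contraction from $\ell_1$ into a Banach lattice extends to a contractive
lattice homomorphism on $\FBL[\ell_1]$; see~\cite{dPW,ART}. Separable Banach
lattices are coded by quotients of $\FBL[\ell_1]$ in~\cite{Niw}, following a
general scheme of Kania described there. We need a compact space of codes, so
we allow seminorms which are not quotient norms.

Let $\mathscr N$ be the set of seminorms $\nu$ on $\FBL[\ell_1]$ such that,
for all $x,y$,
\[
 \nu(x)\le\|x\|,\qquad |x|\le|y|\Longrightarrow\nu(x)\le\nu(y),\qquad
 \nu(x)^p=\nu(x^+)^p+\nu(x^-)^p.
\]
These conditions are closed under pointwise convergence, and the members of
$\mathscr N$ are $1$-Lipschitz functions on a separable space. Hence
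$\mathscr N$ is compact and metrisable in the pointwise topology.

For $\nu\in\mathscr N$, let $\Lambda_\nu$ be the completion of
$\FBL[\ell_1]/\ker\nu$ in the norm induced by $\nu$. It is a separable Banach
lattice whose norm is $p$-additive on disjoint vectors. By the
Bohnenblust--Kakutani theorem~\cite[Vol.~II, Theorem~1.b.2]{LT}, we may treat
it as the lattice $L_p(\Omega)$ of a measure space. In particular, it embeds
isometrically into $L_p$. We use the same symbol for an element of
$\FBL[\ell_1]$ and its image, and put
\[
 Y_\nu=\overline V\subseteq\Lambda_\nu,\qquad u_m=m\sum_{n\le m}|e_n|.
\]
Every $x$ in the sublattice generated by the $e_n$ satisfies $|x|\le u_m$ for
all large $m$. For such $m$ and $u\ge0$, we have $(u-u_m)^+\le|u-x|$. Thus
density gives
\begin{equation}\label{eq:exhaust}
 \|(u-u_m)^+\|\longrightarrow0\qquad(0\le u\in\Lambda_\nu).
\end{equation}

For $k\in\N$, consider the compact set
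\[
 R_k=\{(\mu,\nu)\in\mathcal P_1\times\mathscr N:
 \mu(v)/k\le\nu(v)\le\mu(v)\text{ for all }v\in V\}.
\]
Let $\pi_k:R_k\to\mathcal P_1$ be the first projection, and put
$C_k=\pi_k(R_k)$. If $(\mu,\nu)\in R_k$, then $X_\mu$ and $Y_\nu$ are
$k$-isomorphic.

\begin{lemma}\label{lem:Ck}
If $\mu\in\mathcal P_1$ and every finite-dimensional subspace of $X_\mu$
$k$-embeds into $L_p$, then $\mu\in C_k$.
\end{lemma}

\begin{proof}
For each $n$, choose a linear map $J_n$ from the span of $e_1,\ldots,e_n$ in
$X_\mu$ into $L_p$ with $\|x\|/k\le\|J_nx\|\le\|x\|$. The operator
$\ell_1\to L_p$ sending $e_i$ to $J_ne_i$ for $i\le n$, and to zero otherwise,
is a contraction. Let $Q_n$ be its lattice-homomorphic extension, and put
$\nu_n(x)=\|Q_nx\|$. Then $\nu_n\in\mathscr N$, and the inequalities defining
$R_k$ hold for vectors supported in $\{1,\ldots,n\}$. Any cluster point $\nu$
of $(\nu_n)$ satisfies $(\mu,\nu)\in R_k$.
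\end{proof}

\begin{proposition}\label{prop:transfer}
Let $\bG$ be $\bS^0_\xi$ or $\bP^0_\xi$. Let $D\subseteq C_k$ and
$T\subseteq\mathscr N$ belong to $\bG$, and let $A\subseteq\mathcal P_1$.
Suppose that
\[
 \mu\in A\quad\Longleftrightarrow\quad\nu\in T
\]
whenever $\mu\in D$, $\nu\in\mathscr N$, and $Y_\nu$ is $k$-isomorphic to
$X_\mu$. Then $A\cap D$ belongs to $\bG$ in $C_k$.
\end{proposition}

\begin{proof}
The hypothesis gives $\pi_k^{-1}(A\cap D)=R_k\cap(D\times T)$, which belongs
to $\bG$. Apply Theorem~\ref{thm:SR} to $\pi_k:R_k\to C_k$.
\end{proof}

\section{Order-interval tests and the upper bounds}\label{sec:upper}

The tests below quantify the alternative of Kadec and Pe\l czy\'nski~\cite{KP}
between almost disjoint and almost order-bounded sequences. Each bounds the
size of certain finite configurations, so no quantifier over infinite
sequences is needed.

\subsection{The case \texorpdfstring{$p>2$}{p>2}}

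On $\Lambda_\nu$, consider the increasing sequence of pseudometrics
\[
 \rho_m(x,y)=\bigl\||x-y|\wedge u_m\bigr\|.
\]
Let $T$ be the set of $\nu\in\mathscr N$ with the following property: for
every $m$ there is $N$ such that no $y_1,\ldots,y_N\in Y_\nu$ satisfy
\begin{equation}\label{eq:test-large}
 \|y_i\|<1\quad(i\le N),\qquad\rho_m(y_i,y_j)>1/m\quad(i\ne j).
\end{equation}

\begin{proposition}\label{prop:large}
Let $p>2$. The set $T$ is $\bP^0_3$, and $\nu\in T$ if and only if $Y_\nu$
embeds into $\ell_p$.
\end{proposition}

\begin{proof}
The inequalities~\eqref{eq:test-large} are strict, so it suffices to test
vectors in $V$. For fixed such vectors, the inequalities concern the values of
$\nu$ at finitely many fixed elements of $\FBL[\ell_1]$, and so define an open
set. The absence of a configuration is therefore a closed condition for fixed
$m$ and $N$. Thus $T$ is $\bP^0_3$.

Suppose that $\nu\in T$. For $l\ge m$, a maximal configuration at level $l$ is
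a finite $1/l$-net for $\rho_m$ in the open unit ball of $Y_\nu$. Hence this
ball is totally bounded for every $\rho_m$.

Assume that $Y_\nu$ contains a sequence $(y_n)$ equivalent to the unit vector
basis of $\ell_2$, scaled so that $\|y_n\|\le1/2$. Pass to a subsequence which
is Cauchy for every $\rho_m$, and put $z_n=y_{2n}-y_{2n-1}$. For $u\ge0$ we have
\[
 |z_n|\wedge u\le|z_n|\wedge u_m+(u-u_m)^+,
\]
so $\||z_n|\wedge u\|\to0$ by~\eqref{eq:exhaust}. Choose a subsequence
recursively so that $\||z_n|\wedge w_n\|\le2^{-n}$, where
$w_n=4^n\sum_{i<n}|z_i|$. Lemma~\ref{lem:disjoint} gives disjoint vectors
$0\le d_n\le|z_n|$ with $\||z_n|-d_n\|\le2^{1-n}$. Comparing $z_n$ with
$(\operatorname{sgn}z_n)d_n$, we obtain
\[
 \Bigl\|\sum_{i\le n}z_i\Bigr\|\le n^{1/p}+2.
\]
This is impossible, since $(z_n)$ is equivalent to the basis of $\ell_2$ and
$p>2$. By Theorem~\ref{thm:JO}(a), $Y_\nu$ embeds into $\ell_p$.

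Conversely, suppose that the test fails at $m$, and put $\delta=1/(2m)$. A
closed $\rho_m$-ball of radius $\delta$ contains at most one member of any
configuration. Thus finitely many such balls cannot cover the open unit ball
of $Y_\nu$, which therefore contains an infinite sequence with mutual
$\rho_m$-distances greater than $\delta$. Taking differences along a weakly
convergent subsequence, we find a weakly null sequence $(z_i)$ in $Y_\nu$ with
$\|z_i\|\le2$ and $\||z_i|\wedge u_m\|>\delta$.

Let $(\varepsilon_i)$ be independent random signs. H\"older's inequality gives
\[
 \|u_m\|^{p-2}\,\E\Bigl\|\sum_{i\le n}\varepsilon_iz_i\Bigr\|^2
 \ge\E\int\Bigl|\sum_{i\le n}\varepsilon_iz_i\Bigr|^2u_m^{p-2}
 =\sum_{i\le n}\int z_i^2u_m^{p-2}\ge n\delta^p.
\]
The same holds for every subsequence. As $p>2$, the upper estimate
in~\eqref{eq:hump} shows that $Y_\nu$ does not embed into $\ell_p$.
\end{proof}

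\subsection{The case \texorpdfstring{$p<2$}{p<2}}

For $p<2$, a copy of $\ell_p$ need not have a totally bounded ball for the
pseudometrics $\rho_m$. We measure instead the distance from an order
interval. For $r\in\N$, let $T_r$ be the set of $\nu\in\mathscr N$ with the
following property: for every $m$ there is $N$ such that no
$y_1,\ldots,y_N\in Y_\nu$ satisfy
\begin{equation}\label{eq:test-small}
 \|y_i\|<1,\quad\|(|y_i|-u_m)^+\|<1/r\quad(i\le N),\qquad
 \|y_i-y_j\|>1/2\quad(i\ne j).
\end{equation}

\begin{proposition}\label{prop:small}
Let $p<2$. Each set $T_r$ is $\bP^0_3$, and the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $Y_\nu$ $K$-embeds into $\ell_p$ and $r>8K$, then $\nu\in T_r$.
\item If $\nu\in T_r$ for some $r$, then $Y_\nu$ embeds into $\ell_p$.
\end{enumerate}
\end{proposition}

\begin{proof}
The complexity is computed as in Proposition~\ref{prop:large}. We shall
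integrate the scalar inequalities
\begin{equation}\label{eq:scalar}
 \max_i|t_i|^p\le\E\Bigl|\sum_i\varepsilon_it_i\Bigr|^p
 \le\Bigl(\sum_it_i^2\Bigr)^{p/2}\le\sum_i|t_i|^p.
\end{equation}

For~(a), suppose that the test fails at $m$. The set
\[
 \{y\in Y_\nu:\|y\|<1,\ \|(|y|-u_m)^+\|<1/r\}
\]
cannot be covered by finitely many closed balls of radius $1/4$. It therefore
contains an infinite sequence with mutual distances greater than $1/4$. Each
of its members is the sum of its truncation to $[-u_m,u_m]$ and a vector of
norm less than $1/r$. Taking differences along a weakly convergent subsequence
gives a weakly null sequence $(z_i)$ in $Y_\nu$ such that
\[
 1/4<\|z_i\|\le2,\qquad z_i=a_i+b_i,\qquad|a_i|\le2u_m,\qquad\|b_i\|<2/r.
\]
Pass to a subsequence satisfying~\eqref{eq:hump}. Apply the square-function
bound in~\eqref{eq:scalar} to $(a_i)$ and the last bound to $(b_i)$. This yields
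\[
 \frac1K\Bigl(\frac{n^{1/p}}4-2\Bigr)
 \le\Bigl(\E\Bigl\|\sum_{i\le n}\varepsilon_iz_i\Bigr\|^p\Bigr)^{1/p}
 \le2\|u_m\|n^{1/2}+\frac2r\,n^{1/p}.
\]
Dividing by $n^{1/p}$ and letting $n\to\infty$ gives $r\le8K$, a contradiction.

For~(b), let $(y_n)$ be normalised and weakly null in $Y_\nu$. Since
$\liminf_j\|y_i-y_j\|\ge1$ for each $i$, we may assume that $\|y_i-y_j\|>3/4$
for $i\ne j$. Apply the test to the vectors $2y_n/3$. It shows that, for each
$m$, only finitely many $n$ satisfy $\|(|y_n|-u_m)^+\|<1/r$. The inequality
\[
 (|y_n|-u_m)^+\le(|y_n|-u)^++(u-u_m)^+
\]
and~\eqref{eq:exhaust} now give
\[
 \liminf_n\|(|y_n|-u)^+\|\ge1/r\qquad(0\le u\in\Lambda_\nu).
\]
Choose a subsequence recursively so that $\|(|y_n|-w_n)^+\|>1/(2r)$, where
$w_n=4^n\sum_{i<n}|y_i|$. Apply Lemma~\ref{lem:disjoint} and discard finitely
many terms. We obtain disjoint vectors $0\le d_n\le|y_n|$ with
$\|d_n\|\ge1/(3r)$. For finitely supported scalars $(c_n)$,
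inequality~\eqref{eq:scalar} gives
\[
 (3r)^{-p}\sum_n|c_n|^p\le\int\max_n|c_ny_n|^p
 \le\E\Bigl\|\sum_n\varepsilon_nc_ny_n\Bigr\|^p\le\sum_n|c_n|^p.
\]
A $\kappa$-unconditional subsequence is therefore $3r\kappa^2$-equivalent to
the unit vector basis of $\ell_p$. This constant does not depend on the
original sequence, so Theorem~\ref{thm:JO}(c) applies.
\end{proof}

\subsection{The upper bounds}

\begin{theorem}\label{thm:upper}
In each of the four codings, and in every admissible topology on $\SB$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item embeddability into $\ell_p$ is $\bP^0_3$ if $p>2$, and $\bS^0_4$ if $p<2$;
\item the isomorphism class of $\ell_p$ is $D_2(\bS^0_3)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:normalise}, it suffices to consider
\[
 S=\{\mu\in\mathcal P_1:X_\mu\text{ embeds into }\ell_p\},\qquad
 I=\{\mu\in\mathcal P_1:X_\mu\simeq\ell_p\}.
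\]
The sets $C_k$ are compact, and they cover $S$ by Lemma~\ref{lem:Ck}.

If $p>2$, Propositions~\ref{prop:transfer} and~\ref{prop:large}, with $D=C_k$,
show that $S\cap C_k$ is $\bP^0_3$. Hence so is
\[
 S=\Bigl(\bigcup_kC_k\Bigr)\cap
 \bigcap_k\bigl((\mathcal P_1\setminus C_k)\cup(S\cap C_k)\bigr).
\]
If $p<2$, use the $\bS^0_4$ set $\bigcup_rT_r$ in
Proposition~\ref{prop:transfer}. By Proposition~\ref{prop:small}, each
$S\cap C_k$ is $\bS^0_4$, and so is their union. This proves~(a).

Let $D_k$ be the $G_\delta$ set of those $\mu\in\mathcal P_1$ which code
infinite-dimensional $\mathcal L_{p,k+}$-spaces. Lemma~\ref{lem:Ck} gives
$D_k\subseteq C_{k+1}$, and Theorem~\ref{thm:JO}(b) gives
$I\cap D_k=S\cap D_k$. We claim that this set is $\bP^0_3$.

For $p>2$, the claim follows from~(a). For $p<2$, fix $r>8(k+1)K_k$, with $K_k$
as in Lemma~\ref{lem:uniform}. Suppose that $\mu\in D_k$ and that $Y_\nu$ is
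$(k+1)$-isomorphic to $X_\mu$. If $\mu\in I$, then $Y_\nu$ $(k+1)K_k$-embeds
into $\ell_p$, so $\nu\in T_r$. Conversely, if $\nu\in T_r$, then
$\mu\in S\cap D_k\subseteq I$. Proposition~\ref{prop:transfer}, applied to
$D_k$ and the single set $T_r$, proves the claim.

Finally,
\[
 I=\Bigl(\bigcup_kD_k\Bigr)\cap
 \bigcap_k\bigl((\mathcal P_1\setminus D_k)\cup(I\cap D_k)\bigr).
\]
The first factor is $\bS^0_3$. The second is $\bP^0_3$, because
$\mathcal P_1\setminus D_k$ is $F_\sigma$. This proves~(b).
\end{proof}

The codes of $\mathcal L_p$-spaces in $\mathcal P_1$ consist of $\bigcup_kD_k$
and the $F_\sigma$ set of codes of finite-dimensional spaces. This is the known
upper bound in Theorem~\ref{main:C}.

\section{Continuous families of codes}\label{sec:real}

Fix a zero-dimensional Polish space $Z$. We consider two kinds of families
indexed by $Z$.

A \emph{coordinate family} is given by a reflexive space $E$ with an
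unconditional basis $(x_i)$, and by \emph{clopen} sets $O_i\subseteq Z$. Its
members are
\[
 E_z=\overline{\operatorname{span}}\{x_i:z\in O_i\}.
\]
An \emph{enlargement family} is given by non-zero subspaces
$G_j\subseteq W_j=\ell_p^{k_j}$, and by \emph{open} sets $U_j\subseteq Z$. Its
members are
\[
 F_z=\Bigl(\bigoplus_jW_j(z)\Bigr)_{\ell_p},\qquad
 W_j(z)=\begin{cases}W_j,&z\in U_j,\\G_j,&z\notin U_j.\end{cases}
\]

\begin{theorem}\label{thm:realise}
Let $(E_z)$ be a coordinate family and $(F_z)$ an enlargement family. In each
of the four codings there is a continuous map on $Z$ whose value at $z$ codes
a space isomorphic to $E_z\oplus F_z\oplus\ell_p$.
\end{theorem}

The Wijsman case requires two lemmas. The proof of the first is the
weak-compactness argument of Niwi\'nski~\cite[Lemma~8.8]{Niw}.

\begin{lemma}\label{lem:coordinate}
Let $(E_z)$ be a coordinate family, and regard $E$ as a subspace of
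$C(\Delta)$. Then $z\mapsto E_z$ is Wijsman-continuous.
\end{lemma}

\begin{proof}
Let $z_k\to z$ and $h\in C(\Delta)$. A finite combination of basis vectors
from $E_z$ lies in $E_{z_k}$ for all large $k$. Hence
$\limsup_k\dist(h,E_{z_k})\le\dist(h,E_z)$.

Let $y_k$ be a nearest point to $h$ in $E_{z_k}$. These points are bounded.
Along a subsequence, $\|h-y_k\|$ tends to the lower limit of the distances and
$y_k$ tends weakly to some $y\in E$. If $z\notin O_i$, the $i$th coordinate of
$y_k$ is eventually zero. Thus $y\in E_z$, and
\[
 \dist(h,E_z)\le\|h-y\|\le\liminf_k\dist(h,E_{z_k}).\qedhere
\]
\end{proof}

This argument does not apply to enlargement families, because the additional
vectors of $W_j$ survive at boundary points of $U_j$. We therefore use a
different copy of $W_j$ on each clopen piece of $U_j$, keeping $G_j$ fixed.

\begin{lemma}\label{lem:enlarge}
Let $(F_z)$ be an enlargement family, and put $M=\Delta\times\Delta^{\N^2}$.
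There are isomorphic embeddings $J_z:F_z\to C(M)$ such that $z\mapsto J_zF_z$
is Wijsman-continuous.
\end{lemma}

\begin{proof}
Partition $U_j$ into clopen sets $U_{j,n}$, $n\in\N$, some of which may be
empty. Since $W_j^*$ is strictly convex, every $f\in G_j^*$ has a unique
norm-preserving extension $\chi_j(f)\in W_j^*$. Uniqueness and compactness show
that $\chi_j$ is homogeneous and continuous. Let $B_j$ be the closed unit ball
of $G_j^\perp\subseteq W_j^*$. Choose continuous surjections
$\psi_j:\Delta\to B_j$. Choose also a continuous surjection
$s\mapsto(\varphi_j(s))_j$ from $\Delta$ onto the unit ball of
$(\bigoplus_jG_j^*)_{\ell_q}$ with its weak topology, where $1/p+1/q=1$.

For $(s,t)\in M$, put
\[
 \theta_j^z(s,t)=
 \begin{cases}
 \chi_j(\varphi_j(s))+\|\varphi_j(s)\|\,\psi_j(t_{j,n}),&z\in U_{j,n},\\
 \chi_j(\varphi_j(s)),&z\notin U_j.
 \end{cases}
\]
Each $\theta_j^z:M\to W_j^*$ is continuous, and
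$\|\theta_j^z(s,t)\|\le2\|\varphi_j(s)\|$. For $y=(y_j)\in F_z$, define
\[
 (J_zy)(s,t)=\sum_j\langle\theta_j^z(s,t),y_j\rangle.
\]
By H\"older's inequality the series converges uniformly, and $\|J_z\|\le2$.
We identify each summand with its copy in $F_z$. Then
\begin{equation}\label{eq:fixed}
 (J_zg)(s,t)=\langle\varphi_j(s),g\rangle\qquad(g\in G_j),
\end{equation}
which depends on neither $z$ nor $t$.

\emph{The lower estimate.} Fix a non-zero $y\in F_z$. Let $g_j$ be a nearest
point to $y_j$ in $G_j$, and put $d_j=\|y_j-g_j\|$. Choose $a_j\in B_j$ with
$a_j(y_j)=d_j$, and a unit functional $f_j\in G_j^*$ with $f_j(g_j)=\|g_j\|$.
After replacing $f_j$ by $-f_j$ if necessary,
\[
 \langle\chi_j(f_j),y_j\rangle\ge\max\{0,\|g_j\|-d_j\}.
\]
Hence
$\langle\chi_j(f_j)+a_j,y_j\rangle\ge\max\{d_j,\|g_j\|\}\ge\|y_j\|/2$.
Take $c_j\ge0$ with $\sum_jc_j^q=1$ and $\sum_jc_j\|y_j\|=\|y\|$. There is
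$(s,t)\in M$ with $\varphi_j(s)=c_jf_j$ and $\psi_j(t_{j,n})=a_j$ for all
$j,n$. Since $a_j(y_j)=0$ when $z\notin U_j$, we get
$(J_zy)(s,t)\ge\|y\|/2$. Thus $J_z$ is an isomorphic embedding.

\emph{Upper semicontinuity of distances.} Let $y\in F_z$ be finitely
supported. For each $j$ in its support, either $z$ belongs to an open set
$U_{j,n}$, or $y_j\in G_j$ and~\eqref{eq:fixed} applies. Hence $y\in F_{z'}$
and $J_{z'}y=J_zy$ for all $z'$ near $z$. Such vectors are dense in $F_z$, so
$z\mapsto\dist(h,J_zF_z)$ is upper semicontinuous for every $h\in C(M)$.

\emph{Lower semicontinuity of distances.} Distances are $1$-Lipschitz in $h$.
By density, we may assume that $h$ depends only on $s$ and on the coordinates
$t_{j,n}$ with $(j,n)$ in a finite set $Q$. Fix $z$. Let $Z_0$ be a
neighbourhood of $z$ on which the indicator of $U_{j,n}$ is constant for every
$(j,n)\in Q$. We prove that
\begin{equation}\label{eq:lsc}
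 \dist(h,J_{z'}F_{z'})\ge\dist(h,J_zF_z)\qquad(z'\in Z_0).
\end{equation}

By the Hahn--Banach theorem, there is a signed measure $\sigma$ on $M$ of norm
at most one which annihilates $J_zF_z$ and satisfies
$\int h\,d\sigma=\dist(h,J_zF_z)$. Write $d\sigma=\eta\,d|\sigma|$, where
$\eta:M\to\{-1,1\}$ is Borel, and put
\[
 \alpha_j=\int\|\varphi_j(s)\|\,d|\sigma|,\qquad
 \beta_j=\int\chi_j(\varphi_j(s))\,d\sigma\in W_j^*.
\]
By~\eqref{eq:fixed}, $\beta_j\in G_j^\perp$. Also $\|\beta_j\|\le\alpha_j$, so
$\beta_j=\alpha_jb_j$ for some $b_j\in B_j$. For $\varepsilon=\pm1$, choose
$\tau_j(\varepsilon)\in\Delta$ with
$\psi_j(\tau_j(\varepsilon))=-\varepsilon b_j$.

Define a Borel map $\Phi:M\to M$ as follows. It keeps $s$ and the coordinates
indexed by $Q$, and replaces every other coordinate $t_{j,n}$ by
$\tau_j(\eta(s,t))$. Let $\sigma'$ be the image of $\sigma$ under $\Phi$. Then
$\|\sigma'\|\le1$ and $\int h\,d\sigma'=\int h\,d\sigma$.

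Let $z'\in Z_0$ and $w\in W_j(z')$. Suppose first that $z'\notin U_j$, or that
$z'\in U_{j,n}$ with $(j,n)\in Q$. Then $w\in W_j(z)$ and
$(J_{z'}w)\circ\Phi=J_zw$, so $\int J_{z'}w\,d\sigma'=0$. In the remaining
case, $z'\in U_{j,n}$ with $(j,n)\notin Q$, and
\[
 \int\theta_j^{z'}\,d\sigma'
 =\beta_j-b_j\int\|\varphi_j(s)\|\,\eta\,d\sigma
 =\beta_j-\alpha_jb_j=0.
\]
Again $\int J_{z'}w\,d\sigma'=0$. Thus $\sigma'$ annihilates $J_{z'}F_{z'}$,
which proves~\eqref{eq:lsc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:realise}]
The spaces $E_z\oplus\ell_p$ also form a coordinate family. Realise it in
$C(\Delta)$ by Lemma~\ref{lem:coordinate}, and consider
\[
 (E_z\oplus\ell_p)\oplus J_zF_z\subseteq C(\Delta)\oplus_\infty C(M).
\]
The distance from $(h_1,h_2)$ to this subspace is the maximum of the two
component distances, so it is continuous in $z$. The disjoint union of $\Delta$
and $M$ is homeomorphic to $\Delta$, so the ambient space is isometric to
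$C(\Delta)$. This settles the Wijsman coding.

For the other three codings it suffices to map into $\mathcal B$. Attach the
set $O_i$ to the basis vector $x_i$ of $E$. For each $j$, attach $Z$ to the
vectors of a basis of $G_j$, and attach $U_j$ to further vectors completing it
to a basis of $W_j$. This gives a linearly independent sequence $(v_i)$ in
$E\oplus(\bigoplus_jW_j)_{\ell_p}$ and open sets $O_i'$ such that
\[
 E_z\oplus F_z=\overline{\operatorname{span}}\{v_i:z\in O_i'\}.
\]
Partition $O_i'$ into possibly empty clopen sets $O_{i,n}'$, $n\in\N$. Add a
direct summand $\ell_p(\N^2)$ with unit vectors $f_{i,n}$, and put
\[
 v_{i,n}(z)=\begin{cases}v_i,&z\in O_{i,n}',\\f_{i,n},&z\notin O_{i,n}'.\end{cases}
\]
For each $z$, these vectors are linearly independent and their closed span is
isomorphic to $E_z\oplus F_z\oplus\ell_p$. Each is a locally constant function
of $z$. Enumerate them as $(\tilde v_l(z))_l$ by a fixed bijection of $\N^2$
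with $\N$. Then
$\mu_z(\sum_la_le_l)=\|\sum_la_l\tilde v_l(z)\|$ defines the required continuous
map into $\mathcal B$.
\end{proof}

\section{Sharpness and further questions}\label{sec:lower}

Let $Z$ be a zero-dimensional Polish space. In view of
Section~\ref{sec:upper} and Theorem~\ref{thm:realise}, it remains to choose
families for which
\[
 X^z=E_z\oplus F_z\oplus\ell_p
\]
has the relevant property exactly on a prescribed subset of $Z$. Either family
may be taken trivial, meaning $E_z=\{0\}$ or $F_z=\ell_p$ for all $z$.

\subsection{The isomorphism class and the \texorpdfstring{$\mathcal L_p$}{Lp}-spaces}

\begin{proof}[Proof of Theorems~\ref{main:A} and~\ref{main:C}]
Let $A\subseteq Z$ be $\bS^0_3$. Write $A=\bigcup_mA_m$, where the sets $A_m$
increase and $A_m=\bigcap_nU_{(m,n)}$ with $U_{(m,n)}$ open. By
Lemma~\ref{lem:bad}, choose $G^m\subseteq\ell_p^{k_m}$ with $\gamma(G^m)>m$.
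Let $(F_z)$ be the enlargement family indexed by the pairs $j=(m,n)$, with
$G_j=G^m$, $W_j=\ell_p^{k_m}$, and the open sets $U_{(m,n)}$.

If $z\in A_{m_0}$, every summand with $m\ge m_0$ equals $\ell_p^{k_m}$. The
other summands come from a finite list of finite-dimensional spaces. Thus all
summands are uniformly isomorphic to spaces $\ell_p^d$, and
$F_z\simeq\ell_p$.

If $z\notin A$, then every $G^m$ occurs as a summand of $F_z$. These spaces are
uniformly complemented in $X^z$, whatever the coordinate family. An isomorphism
of $X^z$ with $\ell_p$ would bound the numbers $\gamma(G^m)$. Hence
$X^z\not\simeq\ell_p$.

Take first $E_z=\{0\}$. Then $X^z$ is infinite-dimensional and embeds into
$\ell_p$. By Theorem~\ref{thm:JO}(b), it is an $\mathcal L_p$-space exactly
when it is isomorphic to $\ell_p$, that is, exactly when $z\in A$. This proves
Theorem~\ref{main:C}.

Now let $B\subseteq Z$ be $\bP^0_3$, with clopen sets $O_{j,n}$ as in
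Lemma~\ref{lem:rows}. The unit vector basis of $\ell_p(\ell_2)$ gives the
coordinate family
\begin{equation}\label{eq:hilbert-rows}
 E_z=\Bigl(\bigoplus_j\ell_2(\{n:z\in O_{j,n}\})\Bigr)_{\ell_p}.
\end{equation}
If $z\in B$, then $E_z\oplus\ell_p\simeq\ell_p$ by~\eqref{eq:Pel}. Otherwise
$E_z$ contains $\ell_2$. Combining the two families, we obtain
\[
 X^z\simeq\ell_p\quad\Longleftrightarrow\quad z\in A\cap B.
\]
Every $D_2(\bS^0_3)$ subset of $Z$ has the form $A\cap B$. Together with
Theorem~\ref{thm:upper}(b), this proves Theorem~\ref{main:A}.
\end{proof}

\subsection{Embeddability into \texorpdfstring{$\ell_p$}{lp}}

\begin{proof}[Proof of Theorem~\ref{main:B}]
Take $F_z=\ell_p$. With the family~\eqref{eq:hilbert-rows}, the space $X^z$
embeds into $\ell_p$ exactly when $z\in B$. Together with
Theorem~\ref{thm:upper}(a), this settles the case $p>2$.

Let $p<2$. Denote by $H_m$ the space $\ell_p$ with the norm
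\[
 \|x\|_{H_m}=\bigl(\|x\|_2^p+m^{-p}\|x\|_p^p\bigr)^{1/p}.
\]
It is $2m$-isomorphic to $\ell_p$, and it embeds isometrically into
$\ell_2\oplus_p\ell_p$, hence into $L_p$. Its unit vectors are weakly null and
have norm between $1$ and $2$. Any $n$ distinct unit vectors have a sum of norm
at most $n^{1/2}+n^{1/p}/m$. By~\eqref{eq:hump}, if $H_m$ $K$-embeds into
$\ell_p$, then $K\ge m$.

Let $A\subseteq Z$ be $\bS^0_4$, and write it as an increasing union of
$\bP^0_3$ sets $A_m$. By Lemma~\ref{lem:rows}, there are clopen sets $O_{m,j,n}$
such that $z\in A_m$ exactly when all the sets
\[
 N_{m,j}(z)=\{n:z\in O_{m,j,n}\}\qquad(j\in\N)
\]
are finite. The reflexive space $(\bigoplus_{m,j}H_m)_{\ell_p}$ has an
unconditional basis of unit vectors. It gives the coordinate family
\[
 E_z=\Bigl(\bigoplus_{m,j}H_m(N_{m,j}(z))\Bigr)_{\ell_p},
\]
where $H_m(N)$ consists of the vectors of $H_m$ supported in $N$.

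Suppose that $z\in A_{m_0}$. The summands with $m\ge m_0$ are
finite-dimensional subspaces of $L_p$, so they $2$-embed into $\ell_p$. The
others $2m_0$-embed into $\ell_p$. Hence $X^z$ embeds into $\ell_p$.

If $z\notin A$, then for every $m$ some $N_{m,j}(z)$ is infinite. Thus $E_z$
contains every $H_m$ isometrically, and $X^z$ does not embed into $\ell_p$. This
proves $\bS^0_4$-hardness, and Theorem~\ref{thm:upper}(a) completes the proof.
\end{proof}

\subsection{Open questions}

Our upper bounds hold in every admissible topology on $\SB$, whereas
Lemma~\ref{lem:enlarge} is specific to the Wijsman topology of the supremum
norm. We do not know whether the isomorphism class of $\ell_p$ is
$D_2(\bS^0_3)$-complete in every admissible topology.

Proposition~\ref{prop:transfer} uses only compactness of the space of lattice
codes, so it is available for other closed classes of lattice seminorms. It is
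natural to ask what it yields for $\ell_p\oplus\ell_q$ and $\ell_p(\ell_q)$.
Finally, since $\ell_p$ turns out to have an isomorphism class of finite rank,
one may ask whether some separable Banach space has a Borel isomorphism class
of infinite rank, and whether such ranks are unbounded in $\omega_1$.

\begingroup
\raggedright
\begin{thebibliography}{99}

\bibitem{AK}
F.~Albiac and N.~J.~Kalton, \emph{Topics in Banach Space Theory}, 2nd ed.,
Springer, 2016.

\bibitem{AB}
C.~D.~Aliprantis and O.~Burkinshaw, \emph{Positive Operators}, Springer, 2006.

\bibitem{ART}
A.~Avil\'es, J.~Rodr\'\i guez, and P.~Tradacete, \emph{The free Banach lattice
generated by a Banach space}, J. Funct. Anal. \textbf{274} (2018), 2955--2977.

\bibitem{Bossard}
B.~Bossard, \emph{A coding of separable Banach spaces. Analytic and coanalytic
families of Banach spaces}, Fund. Math. \textbf{172} (2002), 117--152.

\bibitem{CDDK1}
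M.~C\'uth, M.~Dole\v zal, M.~Doucha, and O.~Kurka, \emph{Polish spaces of Banach
spaces}, Forum Math. Sigma \textbf{10} (2022), e26.

\bibitem{CDDK2}
M.~C\'uth, M.~Dole\v zal, M.~Doucha, and O.~Kurka, \emph{Polish spaces of Banach
spaces: complexity of isometry and isomorphism classes}, J. Inst. Math. Jussieu
\textbf{23} (2024), 1919--1957.

\bibitem{CDKR}
M.~C\'uth, M.~Dole\v zal, O.~Kurka, and J.~Rondo\v s, \emph{Borel complexity of
isometry classes of $C(K)$ spaces with countable compacta}, arXiv:2606.21204.

\bibitem{Davie}
A.~M.~Davie, \emph{The approximation problem for Banach spaces}, Bull. London
Math. Soc. \textbf{5} (1973), 261--266.

\bibitem{Godefroy}
G.~Godefroy, \emph{The isomorphism classes of $\ell_p$ are Borel}, Houston J.
Math. \textbf{43} (2017), 947--951.

\bibitem{GSR}
G.~Godefroy and J.~Saint-Raymond, \emph{Descriptive complexity of some
isomorphism classes of Banach spaces}, J. Funct. Anal. \textbf{275} (2018),
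1008--1022.

\bibitem{HOS}
R.~Haydon, E.~Odell, and Th.~Schlumprecht, \emph{Small subspaces of $L_p$},
Ann. of Math. (2) \textbf{173} (2011), 169--209.

\bibitem{Johnson}
W.~B.~Johnson, \emph{On quotients of $L_p$ which are quotients of $\ell_p$},
Compositio Math. \textbf{34} (1977), 69--89.

\bibitem{JO}
W.~B.~Johnson and E.~Odell, \emph{Subspaces of $L_p$ which embed into $\ell_p$},
Compositio Math. \textbf{28} (1974), 37--49.

\bibitem{KP}
M.~I.~Kadec and A.~Pe\l czy\'nski, \emph{Bases, lacunary sequences and
complemented subspaces in the spaces $L_p$}, Studia Math. \textbf{21} (1962),
161--176.

\bibitem{Kechris}
A.~S.~Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{Kurka}
O.~Kurka, \emph{The isomorphism class of $c_0$ is not Borel}, Israel J. Math.
\textbf{231} (2019), 243--268.

\bibitem{LT}
J.~Lindenstrauss and L.~Tzafriri, \emph{Classical Banach Spaces I, II},
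Springer, 1977 and 1979.

\bibitem{Niw}
M.~Niwi\'nski, \emph{Polish spaces of separable Banach lattices},
arXiv:2607.08064.

\bibitem{dPW}
B.~de~Pagter and A.~W.~Wickstead, \emph{Free and projective Banach lattices},
Proc. Roy. Soc. Edinburgh Sect. A \textbf{145} (2015), 105--143.

\bibitem{Pel}
A.~Pe\l czy\'nski, \emph{Projections in certain Banach spaces}, Studia Math.
\textbf{19} (1960), 209--228.

\bibitem{SR}
J.~Saint-Raymond, \emph{Fonctions bor\'eliennes sur un quotient}, Bull. Sci.
Math. (2) \textbf{100} (1976), 141--147.

\bibitem{Sz}
A.~Szankowski, \emph{Subspaces without the approximation property}, Israel J.
Math. \textbf{30} (1978), 123--129.

\end{thebibliography}
\endgroup
\end{document}
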